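\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\el}{\mathfrak l}
\newcommand{\IC}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Sect}{\widehat{\rm Sect}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{\bf A short proof that KZ connections quantize Dubrovin connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

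\footnotetext{{\it Keywords}: Frobenius manifolds, Knizhnik--Zamolodchikov equations, isomonodromy, Stokes matrices}

\begin{abstract}
We give a short proof of Xu's theorem that the isomonodromy Knizhnik--Zamolodchikov (KZ) connections, with their canonical solutions and Stokes matrices, have as classical limits those of semisimple flat F-manifolds and Frobenius manifolds. One explicit gauge transformation replaces the resummation and the analysis of the dependence on parameters. The ordinary and cyclotomic cases are treated together.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A semisimple Frobenius manifold is encoded by its Dubrovin connection \cite{Du}, a flat connection in a spectral variable $z$ and canonical coordinates $u$, with an irregular singularity at $z=\infty$. The same holds for semisimple flat F-manifolds \cite{ABLR}. Boalch \cite{Bo1} related the Stokes matrices of these connections to Poisson Lie groups. Xu \cite{X1} then introduced the isomonodromy KZ connection and its cyclotomic analogue, and showed that their classical limits are the Dubrovin connections, compatibly with canonical solutions and Stokes matrices \cite[Propositions 4.3--4.8]{X1}. This is Theorem \ref{main} below.

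The proof in \cite{X1} expands the KZ equation in the Poincar\'e--Birkhoff--Witt (PBW) star product and solves each order by a Borel--Laplace transform. It controls the deformation by a Magnus expansion, and identifies its classical limit through Boalch's description of isomonodromic families \cite{Bo2}. It also needs the differential equation of the solutions in $u$, which is stated there without proof \cite[Lemma 3.9]{X1}. The closest other treatment is that of Toledano Laredo and Xu \cite{TLX}, who find the classical limit in the ordinary case by a uniqueness argument. They start from the solutions of Toledano Laredo \cite{TL} (see also \cite{AT}). These are built from a detailed study of a scalar irregular equation, then shown to be smooth in $u$, and finally shown to satisfy the equation in $u$. Resummation is also used for the cyclotomic equation in finite dimensional modules \cite{X2}, and for poles of higher order \cite{X3}.

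We reverse the order of the construction. We start from a horizontal section in all the variables $(z,u)$, which exists because the connection is flat. After one explicit gauge transformation the connection form is $O(z^{-3/2})\,dz+O(z^{-1/2})\,du$. The section therefore has a limit at infinity that is independent of $u$, and dividing by this limit gives the canonical solution. Existence, admissibility, the equation in $u$ and isomonodromy all come from this one step. No formal solution is summed, and no asymptotic solution has to be differentiated in $u$. The remaining ingredient is that the quantum residue satisfies the same differential equation as the classical one, which replaces both the Magnus expansion and the use of \cite{Bo2}.

Several of the ideas are borrowed. Making a perturbation integrable by a preliminary transformation, and then integrating from infinity, is the method of Levinson \cite{Le} and Harris--Lutz \cite{HL}. Varying the parameters of a flat connection near infinity is a standard device in integrable Landau--Zener models \cite{SYCPS}. The flatness is that of \cite{FMTV,MTL}, and the view of KZ equations as quantized isomonodromy equations goes back to \cite{Re,Ha}. Our final appeal to uniqueness is the one in \cite{TLX}. Only the argument is new. It uses no result of \cite{X1,X2,TL,TLX}. The Yang--Baxter and reflection equations, for which \cite{X1} refers to other papers, are not part of the theorem and are not discussed.

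\vspace{3mm}
Section \ref{sec:pre} recalls the classical objects. Section \ref{sec:KZ} defines the KZ connections and constructs their canonical solutions. Section \ref{sec:cl} takes the classical limit. The appendix, which the proof does not need, shows that the solutions also have the stronger holomorphy property included in the existence theorems of \cite{X1}.

\section{Preliminaries on Dubrovin connections}\label{sec:pre}
Let $G={\rm GL}_n(\IC)$, $\g={\rm gl}_n$ and $\kk={\rm so}_n$, and let $\h\subset\g$ consist of the diagonal matrices. Fix $u_0\in\h$ with distinct, purely imaginary entries. Let $\D$ be its connected component in the set of such matrices; it is convex. The variable $z$ lies on the universal cover of $\IC^\times$, and the two supersectors are
\[\Sect_+=\{-\pi<\arg z<\pi\},\qquad \Sect_-=\{0<\arg z<2\pi\}.\]
Limits and estimates as $z\to\infty$ in $\Sect_\pm$ are meant uniformly on closed subsectors.

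\subsection{Dubrovin connections}
We write $x=\sum_\mu x_\mu$ for the weight decomposition, so that $[\xi,x_\mu]=\mu(\xi)x_\mu$ for $\xi\in\h$. All weights will lie in $\mathbb Z^n\subset\h^*$, so $\mu(u)$ is purely imaginary on $\D$. For a function $A$ on $\D$ whose nonzero weights are multiples of roots, put
\begin{equation}\label{omega}
\Lambda(A)=\sum_{\mu\ne0}A_\mu\frac{d\mu}{\mu},\qquad
\omega_A=d(zu)+A\frac{dz}{z}+\Lambda(A).
\end{equation}
Since $[u,\Lambda(A)]=[du,A]$, the $dz\wedge du$ part of the curvature of $d-\omega_A$ vanishes exactly when $A$ satisfies the \emph{isomonodromy equation}
\begin{equation}\label{iso}
dA=[\Lambda(A),A].
\end{equation}
In that case $A_0$ is constant, because the terms $\mu$ and $-\mu$ cancel in $dA_0=\sum_{\mu\neq0}[A_\mu,A_{-\mu}]\,d\mu/\mu$.

For $v\in\g$, let $V(u;v)\in\g$ be the local solution of \eqref{iso} with $V(u_0;v)=v$. The flat connections $\nabla_v=d-\omega_{V(\cdot\,;v)}$ are the \emph{Dubrovin connections}. They describe germs of semisimple flat F-manifolds for $v\in\g$, and of semisimple Frobenius manifolds for $v\in\kk$ \cite{ABLR,Du}. Since $V(u;0)=0$, the function $V(u;v)$ is defined and holomorphic in $v$ near $v=0$ for every $u\in\D$.

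\subsection{Canonical solutions and Stokes matrices}
The canonical solutions of $\nabla_v$ are defined by the following classical theorem, applied with $V=V(u;v)$. See \cite{Si,BJL}, or Remark \ref{classicalagain}.

\begin{thm}\label{classical}
For $u\in\D$ and $V\in\g$ there are unique holomorphic functions $H^{\rm cl}_\pm(\cdot\,,u;V):\Sect_\pm\to G$ that tend to $1$ as $z\to\infty$, and for which $F_\pm=H^{\rm cl}_\pm z^{V_0}e^{zu}$ solves $\partial_zF=(u+V/z)F$. They are entire in $V$, and the limit is locally uniform in $V$.
\end{thm}

Here $V_0$ is the diagonal part of $V$. The \emph{Stokes matrices} $S_\pm$ are defined, after analytic continuation, by
\begin{equation}\label{stokes}
F_+(z)=F_-(z)\,e^{-\pi iV_0}S_+,\qquad F_-(ze^{2\pi i})=F_+(z)\,S_-e^{\pi iV_0}.
\end{equation}
We use this convention in both the classical and the quantum setting. The placement of the exponential factors plays no role in the proofs.

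\section{KZ connections and their canonical solutions}\label{sec:KZ}
Section \ref{sec:adm} fixes the coefficient algebras, and Section \ref{sec:iKZ} defines the two KZ connections. All the analysis is in Section \ref{sec:can}.

\subsection{Admissibility}\label{sec:adm}
By a \emph{weighted algebra} we mean a complete graded algebra $\B=\prod_{k\ge0}\B^k$ with a Lie algebra map $\h\to\B^0$, such that each $\B^k$ is a direct sum of weight spaces with weights in $\mathbb Z^n$. Put $\B^+=\prod_{k\ge1}\B^k$. We require each homogeneous part of a $\B$-valued function to take values in a finite dimensional subspace. Derivatives, limits and estimates are then taken degree by degree. The factor $e^{zu}$ is a symbol obeying $e^{zu}x_\mu e^{-zu}=e^{z\mu(u)}x_\mu$ and $de^{zu}=d(zu)\,e^{zu}$.

Let $\el$ be $\g$ or $\kk$, and let $U_k(\el)$ be the order filtration of $U(\el)$. With $\h$ placed in the second tensor factor, we have two weighted algebras
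\[\A=\prod_{k\geq0}\hbar^k\,U_k(\el)\otimes U(\g),\qquad \A_{\rm cl}=\prod_{k\geq0}S^k(\el)\otimes U(\g).\]
The elements of $\A$ are called \emph{admissible}. Taking the principal symbol in the first factor gives the \emph{classical limit} $\cl:\A\to\A/\hbar\A=\A_{\rm cl}$. It is a homomorphism of graded algebras that fixes $\h$.

\subsection{Isomonodromy KZ connections}\label{sec:iKZ}
We define a residue $a\in\A^1$, and an element $c_\alpha=c_{ij}\in U(\el)$ for each positive root $\alpha=u^i-u^j$, in two cases.
\begin{itemize}
\item \emph{Ordinary case.} Here $\el=\g$, $c_{ij}=\frac12(E_{ij}E_{ji}+E_{ji}E_{ij})$ and $a=\hbar\Omega$, where $\Omega=\sum_{i,j} E_{ij}\otimes E_{ji}$.
\item \emph{Cyclotomic case.} Here $\el=\kk$, $c_{ij}=-\frac12(E_{ij}-E_{ji})^2$ and $a=\hbar(2\Omega_\kk+1\otimes C_\kk)$, where $C_\kk=\sum_{i<j}c_{ij}$ and $\Omega_\kk=-\frac12\sum_{i<j}(E_{ij}-E_{ji})^{\otimes2}$.
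\end{itemize}
We identify $\el^*$ with $\el$ by the tensor $\Omega$, respectively $2\Omega_\kk$. Then $\A_{\rm cl}$ consists of the $U(\g)$-valued formal functions of $v\in\el$, and $\cl(a)=v$ in both cases.

Let $\Delta$ be the coproduct, and put $\gamma=\sum_{\alpha>0}c_\alpha\,d\alpha/\alpha$ and $\beta=\hbar\Delta(\gamma)$. Expanding $\Delta(c_\alpha)$ gives
\begin{equation}\label{beta}
\beta=\beta_0+\Lambda(a),\qquad
\beta_0=\hbar\sum_{\alpha>0}\big(c_\alpha\otimes1+1\otimes(c_\alpha)_0\big)\frac{d\alpha}{\alpha},
\end{equation}
where $(c_{ij})_0=\frac12(E_{ij}E_{ji}+E_{ji}E_{ij})$ in both cases.

We have $\gamma\wedge\gamma=0$ for the usual reason. The elements $c_{ij}$ and $c_{kl}$ commute for disjoint pairs of indices. The sum $c_{ij}+c_{jk}+c_{ik}$ commutes with each of its terms, since it is the Casimir element of ${\rm so}_3$, or half that of ${\rm gl}_3$ up to an element of $U(\h)$. Hence $[c_{ij},c_{jk}]=[c_{jk},c_{ik}]=[c_{ik},c_{ij}]$, and the three $2$-forms multiplying these commutators add up to zero.

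It follows that $d-\beta$ and $d-\beta_0$ are flat. Let $T:\D\to(U(\el)\otimes U(\g))[[\hbar]]$ be the solution of $dT=\beta_0T$ with $T(u_0)=1$. It has weight zero.

\begin{defi}
Put $A(u)=T(u)^{-1}a\,T(u)$. The \emph{isomonodromy (cyclotomic) KZ connection} is $\nabla^{u_0}=d-\omega_A$.
\end{defi}

\begin{pro}\label{flat}
The connection $\nabla^{u_0}$ is flat. The function $A$ satisfies \eqref{iso} and takes values in $\A^+$.
\end{pro}
\pf The form $\omega=d(zu)+a\,dz/z+\beta$ is closed. Since $a$ commutes with $\Delta(\el)$ and $\beta\wedge\beta=0$, equation \eqref{beta} gives
\[\omega\wedge\omega=\sum_{\mu\ne0}a_\mu\; d(z\mu)\wedge\Big(\frac{dz}z+\frac{d\mu}\mu\Big)=0.\]
The gauge transform of $\omega$ by $T$ is $T^{-1}(\omega-\beta_0)T=\omega_A$. So $\nabla^{u_0}$ is flat, and \eqref{iso} holds. For the parts $A^{[k]}$ of degree $k\ge1$ in $\hbar$, this says
\begin{equation}\label{rec}
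dA^{[k]}=\sum_{0<j<k}\big[\Lambda(A^{[j]}),A^{[k-j]}\big].
\end{equation}
As $A(u_0)=a\in\A^1$, induction gives $A^{[k]}(u)\in\A^k$. \qed

\begin{rmk}
By \eqref{rec}, $\nabla^{u_0}$ is the only flat connection of the shape \eqref{omega} with $A=O(\hbar)$ and $A(u_0)=a$. This forces a few corrections to the formulas printed in \cite{X1}. The commutator in Proposition 2.7 there should be ordered as in \eqref{iso}, and $C_\alpha$ in Definition 3.13 should be $e_\alpha\otimes e_{-\alpha}+e_{-\alpha}\otimes e_\alpha$. In the cyclotomic case, $u$ and $C_\kk$ lie in the factor $U(\g)$, as in \cite{X2}. The gauge equation there should be $dT=\beta_0T$, so that $T$ commutes with $u$, and all of $a$ and $\Lambda(a)$ should be conjugated. The exponent written there as $\hbar C$ should be $a_0$; otherwise the function $H_\pm$ below would grow like $\log z$ in degree one.
\end{rmk}

\subsection{Canonical solutions and quantum Stokes matrices}\label{sec:can}
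The function $F=Hz^{A_0}e^{zu}$ solves $\partial_zF=(u+A/z)F$ if and only if
\begin{equation}\label{Heq}
\partial_zH=\Big(u+\frac Az\Big)H-H\Big(u+\frac{A_0}z\Big).
\end{equation}

\begin{thm}\label{key}
Let $\B$ be a weighted algebra.
\begin{enumerate}
\item[(1)] For $u\in\D$ and $A\in\B^+$, equation \eqref{Heq} has at most one solution $H_\pm:\Sect_\pm\to1+\B^+$ that tends to $1$ as $z\to\infty$.
\item[(2)] Let $A:\D\to\B^+$ be a smooth function as in \eqref{omega} such that $d-\omega_A$ is flat. Then this solution exists for every $u$, and $H_\pm=1+O(1/z)$ in $\Sect_\pm$. Moreover $F_\pm=H_\pm z^{A_0}e^{zu}$ satisfies the full system $dF_\pm=\omega_AF_\pm$.
\end{enumerate}
\end{thm}
\pf We treat $H_+$. For $H_-$, the horizontal rays below run to the left. Put $E=z^{A_0}e^{zu}$.

(1) Two such solutions satisfy $H^{-1}\tilde H=EcE^{-1}$, with $c\in1+\B^+$ independent of $z$. Suppose that $c\ne1$, and let $x$ be the lowest nonzero homogeneous part of $c-1$. The part of $H^{-1}\tilde H$ in that degree is $\sum_\mu e^{z\mu(u)}x_\mu$. It does not tend to $0$ along the real axis, where $|e^{z\mu(u)}|=1$. This is a contradiction.

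(2) Write $\Lambda=\Lambda(A)$, and put
\[Y=-\sum_{\mu\ne0}\frac{A_\mu}{\mu(u)},\qquad P=1+\frac Yz.\]
Then $[Y,u]=A-A_0$ and $[Y,du]=\Lambda$. Since $A_0$ is constant, these two identities give
\[\omega_APE-d(PE)=\Big(\frac{Y+AY-YA_0}{z^2}\,dz+\frac{\Lambda Y-dY}{z}\Big)E.\]
So the substitution $F=PEC$ turns $dF=\omega_AF$ into the flat system
\begin{equation}\label{theta}
dC=\theta C,\qquad \theta=E^{-1}(p\,dz+q)E,
\end{equation}
where $p=z^{-2}P^{-1}(Y+AY-YA_0)$ and $q=z^{-1}P^{-1}(\Lambda Y-dY)$. As $\theta$ takes values in $\B^+$, the Poincar\'e lemma gives, degree by degree, a solution $C:\Sect_+\times\D\to1+\B^+$.

Let ${\rm Re}\,z\to+\infty$, with ${\rm Im}\,z$ and $u$ in compact sets. In each degree $P^{-1}$ is bounded, and conjugation by $E$ contributes only bounded exponentials and powers of $\log z$. Hence
\[\theta=O(|z|^{-3/2})\,dz+O(|z|^{-1/2})\,du.\]
The first term is integrable, so by induction on the degree $C$ is bounded and has a limit along each horizontal ray. Then $dC=\theta C\to0$, so the limit depends neither on ${\rm Im}\,z$ nor on $u$. We multiply $C$ on the right by the inverse of this limit, and set $F_+=PEC$. Thus $dF_+=\omega_AF_+$, and $H_+=PK$ with $K=ECE^{-1}$.

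It remains to estimate $K$ in the whole supersector. Integrating \eqref{theta} along the horizontal ray from $z$ gives
\begin{equation}\label{volterra}
K(z)=1-\int_0^\infty\Ad\big(e^{-tu}(1+t/z)^{-A_0}\big)\big(p(z+t)K(z+t)\big)\,dt.
\end{equation}
If $|\arg z|\le\pi-\delta$, the ray stays in this sector and $|z+t|\ge(|z|+t)\sin(\delta/2)$. Suppose that $K$ is bounded at infinity in this sector in all degrees below $k$. Since $p\in\B^+$, the part of degree $k$ of the integral is, for some $m$, at most a constant times
\[\int_0^\infty\frac{\big(1+\log(1+t/|z|)\big)^m}{(|z|+t)^2}\,dt=\frac{\rm const}{|z|}.\]
By induction $K=1+O(1/z)$, and the same holds for $H_+$. \qed

\vspace{2mm}
By Proposition \ref{flat}, the theorem applies to $\nabla^{u_0}$ with $\B=\A$. This gives its \emph{canonical solutions} $F_{\hbar\pm}=H_{\hbar\pm}z^{a_0}e^{zu}$, with $H_{\hbar\pm}$ admissible. The \emph{quantum Stokes matrices} $S_{\hbar\pm}$ are defined by \eqref{stokes} with $a_0$ in place of $V_0$. They lie in $1+\A^+$, and they are independent of $u$ because $F_{\hbar+}$ and $F_{\hbar-}$ are both horizontal.

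These are the objects considered in \cite[Propositions 3.11 and 3.23]{X1}. Indeed, by part (1) for the algebra $(U(\el)\otimes U(\g))[[\hbar]]$, the conjugate $TF_{\hbar\pm}T^{-1}$ is the canonical solution of the generalized (cyclotomic) KZ equation $\partial_zF=(u+a/z)F$.

\section{Classical limit}\label{sec:cl}
Let $G[[\el^*]]_0\subset\A_{\rm cl}$ be the group of exponentials of $\g$-valued formal functions without constant term. The Taylor series of a holomorphic germ $g:(\el,0)\to(G,1)$ is regarded as an element of this group, namely the exponential of the Taylor series of $\log g$. By the Campbell--Hausdorff formula, this respects products, the adjoint action and logarithmic derivatives.

\begin{thm}[Xu]\label{main}
In the ordinary case $\el=\g$ and in the cyclotomic case $\el=\kk$, the following hold for every $u\in\D$, with Taylor series taken at $v=0\in\el$.
\begin{enumerate}
\item[(1)] $\cl A(u)$ is the Taylor series of $V(u;v)$. That is, the classical limit of $\nabla^{u_0}$ is the Dubrovin connection $\nabla_v$.
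\item[(2)] $\cl H_{\hbar\pm}(z,u)$ lies in $G[[\el^*]]_0$ and is the Taylor series of $H^{\rm cl}_\pm(z,u;V(u;v))$. That is, the classical limits of $F_{\hbar\pm}$ are the canonical solutions of $\nabla_v$.
\item[(3)] $\cl S_{\hbar\pm}$ lie in $G[[\el^*]]_0$ and are the Taylor series of the Stokes matrices of $\nabla_v$.
\end{enumerate}
For any given $v\in\el$ and all $u$ near $u_0$, these series, read as series of $n\times n$ matrices, converge at $v$ to the corresponding data of the germ $\nabla_v$.
\end{thm}
\pf (1) Since $\cl$ is a homomorphism fixing $\h$, the function $\cl A$ solves \eqref{iso} in $\A_{\rm cl}^+$, with value $\cl(a)=v$ at $u_0$. So does the Taylor series of $V(u;v)$. By the recursion \eqref{rec}, they agree in every degree.

(2) For the same reason, $\cl H_{\hbar\pm}$ solves \eqref{Heq} with residue $\cl A(u)$ and tends to $1$. Equation \eqref{Heq} can be written as $(\partial_zH)H^{-1}=u+A/z-\Ad_H(u+A_0/z)$, so by (1) the Taylor series of $H^{\rm cl}_\pm(z,u;V(u;v))$ solves it too. That series tends to $1$ by Theorem \ref{classical} and Cauchy's estimates. The two solutions agree by Theorem \ref{key}(1).

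(3) Apply $\cl$ to the identities \eqref{stokes} and use (2).

Finally, take a ball about $0$ in $\el$ that contains the given $v$. For $u$ near $u_0$, the solution $V(u;\cdot)$ exists and is holomorphic on this ball. Since $H^{\rm cl}_\pm$ is entire in $V$, all the classical functions above are holomorphic on the ball, and their Taylor series converge there. \qed

\appendix
\section{Holomorphy of the higher PBW coefficients}
The existence statements \cite[Theorems 3.2 and 3.18]{X1} ask for more than holomorphy in each degree: they concern the higher terms of the PBW expansion as functions of $v$. Those terms do not enter Theorem \ref{main}. For completeness we obtain this property from the same integral equation \eqref{volterra}.

The symmetrization maps $S^m(\el)\to\hbar^mU_m(\el)$ identify $\A$ with $\A_{\rm cl}[[\hbar]]$. Left or right multiplication by $\hbar y\otimes1$, for $y\in\el$, becomes $y+\sum_{j\ge1}\hbar^jD_j$, where $D_j$ is a differential operator in $v$ of order at most $j$ with polynomial coefficients \cite{Gu}. Since $u_0$ is arbitrary, it suffices to work at $u=u_0$, where $A=a$.

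\begin{pro}\label{pbw}
Write $H_{\hbar\pm}(z,u_0)=\sum_{i\ge0}\hbar^ih_i$, so that $h_0=H^{\rm cl}_\pm(z,u_0;v)$. For $i\ge1$, the series $h_0^{-1}h_i$ is the Taylor series of a holomorphic function $\Sect_\pm\times\el\to U_{2i}(\g)$. This function tends to $0$ as $z\to\infty$, locally uniformly in $v$.
\end{pro}
\pf \emph{Step 1: a formal solution.} A series $\hat H=\sum_{m\ge0}Y_mz^{-m}$ with scalar $Y_0$ solves \eqref{Heq} if and only if
\begin{equation}\label{formal}
[u,Y_{m+1}]+mY_m+AY_m-Y_mA_0=0\qquad(m\ge0).
\end{equation}
Suppose first that $\mu(u)\ne0$ for all nonzero $\mu\in\mathbb Z^n$. Then \eqref{formal} determines $(Y_{m+1})_\mu$ for $\mu\ne0$. Its part of weight zero, $(m+\ad A_0)(Y_m)_0=-((A-A_0)Y_m)_0$, determines $(Y_m)_0$ for $m\geq 1$. So $\hat H$ is determined by $Y_0$, and we take $Y_0=1$.

The element $a_0$ is $\hbar\sum_i E_{ii}\otimes E_{ii}$, or $\hbar\otimes c$ with $c$ the sum of a central element and an element of $U(\h)$. In both cases it commutes with every polynomial of weight zero in the $a_\mu$. Conjugating by $T$, we see that the term $\ad A_0$ may be dropped. Hence, for $m\geq 1$, $Y_m$ is a polynomial without constant term in the $A_\mu(u)$, with coefficients rational in $u$.

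By flatness, $\sum_m dY_m\,z^{-m}-z[du,\hat H]-\Lambda\hat H$ also solves \eqref{Heq}. Its constant term $-[du,Y_1]-\Lambda$ is zero, so it vanishes. Thus $(Y_{m+1})_\mu\,d\mu=(dY_m-\Lambda Y_m)_\mu$. By induction, using \eqref{iso} and the formula for $(Y_m)_0$, the coefficients of $Y_m$ can be chosen without poles on $\D$. So \eqref{formal} holds at $u_0$ by continuity.

\emph{Step 2: convergence.} Fix $i\ge0$ and a finite dimensional $G$-module $W$. The algebra $\bigoplus_k\A^k$ acts by left multiplication on the $\End(W)$-valued polynomials on $\el\times\IC$, where $\hbar$ is the coordinate on $\IC$. The operators $\hbar^jD_j$ do not lower the order of vanishing at a point $(v,0)$. So the action descends to the space $J$ of $i$-jets at that point. This gives representations $\pi_v$ on a fixed finite dimensional space, polynomial in $v$. Let $\pi_{v,s}$ be the representation that equals $s^k\pi_v$ on $\A^k$.

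Let $v$ range over a ball, and let $|s|<2$. In $\End(J)$, the operator $\Ad(\cdots)$ in \eqref{volterra} has norm $O((1+t/|z|)^M)$ for some $M$. Choose an integer $N>M$ and replace $P$ by $\sum_{m\le N}\pi_{v,s}(Y_m)z^{-m}$. By \eqref{formal}, the new $p$ is
\[z^{-N-1}P^{-1}\pi_{v,s}(NY_N+aY_N-Y_Na_0).\]
For large $R$, the right side of \eqref{volterra} is therefore a contraction on the bounded holomorphic functions on $R+\{|\arg z|<\pi-\delta\}$. We obtain a solution $PK$ of \eqref{Heq} that is holomorphic in $(z,v,s)$ and tends to $1$ uniformly in $(v,s)$. It extends to $\Sect_+$ because the equation is linear.

By Theorem \ref{key}(1) for $\End(J)[[s]]$, the Taylor series of $PK$ in $s$ is $\pi_{v,s}(H_{\hbar+})$. This series therefore converges at $s=1$. Apply it to the jet of $1$, and take the coefficient of $\hbar^i$ at $v$. We find that the image of $h_i$ in $\End(W)$ is holomorphic on $\Sect_+\times\el$, and tends to $\delta_{i0}$ locally uniformly in $v$. The same argument applies on $\Sect_-$.

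\emph{Step 3: the order.} The coefficient of $\hbar^i$ in \eqref{Heq} shows that $f=h_0^{-1}h_i$ satisfies
\[\partial_zf=[u+v_0/z,f]+z^{-1}h_0^{-1}r.\]
Here $r$ is a sum, with coefficients polynomial in $v$, of terms $x\,\partial_v^\nu h_{i-j}$ and $(\partial_v^\nu h_{i-j})\,x$, where $1\le j\le i$ and $x\in U_{2j-|\nu|}(\g)$. As $h_0$ is $G$-valued, $h_0^{-1}\partial_vh_0$ is $\g$-valued and $\Ad h_0$ preserves the order. By induction on $i$, $h_0^{-1}r$ takes values in $U_{2i}(\g)$. Modulo $U_{2i}(\g)$, the lowest Taylor term of $f$ is therefore of the form $\sum_\mu e^{z\mu(u)}x_\mu$. It tends to $0$, so it vanishes, and $f$ takes values in $U_{2i}(\g)$. Now apply Step 2 to a module $W$ for which $U_{2i}(\g)\to\End(W)$ is injective. \qed

\begin{rmk}\label{classicalagain}
Steps 1 and 2 do not use Theorem \ref{classical}. With $\el=\g$, $i=0$ and $W=\IC^n$, they reprove its assertions on existence and on the dependence on $V$.

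Among series as in Proposition \ref{pbw}, uniqueness holds even if the limits are required only for each fixed $v$. The first nonzero coefficient of the difference of two solutions, multiplied by $h_0^{-1}$, would solve $\partial_zf=[u+v_0/z,f]$. When $v_0$ is purely imaginary, the weight components of $f$ have constant norm on the real axis, so $f=0$. By analyticity $f=0$ for all $v$.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{AT} A. Appel and V. Toledano Laredo, \emph{Monodromy of the Casimir connection of a symmetrisable Kac--Moody algebra}, arXiv:1512.03041.
\bibitem{ABLR} A. Arsie, A. Buryak, P. Lorenzoni and P. Rossi, \emph{Semisimple flat F-manifolds in higher genus}, Comm. Math. Phys. 397 (2023).
\bibitem{BJL} W. Balser, W. B. Jurkat and D. A. Lutz, \emph{Birkhoff invariants and Stokes' multipliers for meromorphic linear differential equations}, J. Math. Anal. Appl. 71 (1979), 48--94.
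\bibitem{Bo1} P. Boalch, \emph{Stokes matrices, Poisson Lie groups and Frobenius manifolds}, Invent. Math. 146 (2001), 479--506.
\bibitem{Bo2} P. Boalch, \emph{$G$-bundles, isomonodromy, and quantum Weyl groups}, Int. Math. Res. Not. (2002), 1129--1166.
\bibitem{Du} B. Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996, 120--348.
\bibitem{FMTV} G. Felder, Y. Markov, V. Tarasov and A. Varchenko, \emph{Differential equations compatible with KZ equations}, Math. Phys. Anal. Geom. 3 (2000), 139--177.
\bibitem{Gu} S. Gutt, \emph{An explicit $*$-product on the cotangent bundle of a Lie group}, Lett. Math. Phys. 7 (1983), 249--258.
\bibitem{Ha} J. Harnad, \emph{Quantum isomonodromic deformations and the Knizhnik--Zamolodchikov equations}, CRM Proc. Lecture Notes 9 (1996), 155--161.
\bibitem{HL} W. A. Harris and D. A. Lutz, \emph{On the asymptotic integration of linear differential systems}, J. Math. Anal. Appl. 48 (1974), 1--16.
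\bibitem{Le} N. Levinson, \emph{The asymptotic nature of solutions of linear systems of differential equations}, Duke Math. J. 15 (1948), 111--126.
\bibitem{MTL} J. Millson and V. Toledano Laredo, \emph{Casimir operators and monodromy representations of generalised braid groups}, Transform. Groups 10 (2005), 217--254.
\bibitem{Re} N. Reshetikhin, \emph{The Knizhnik--Zamolodchikov system as a deformation of the isomonodromy problem}, Lett. Math. Phys. 26 (1992), 167--177.
\bibitem{Si} Y. Sibuya, \emph{Simplification of a system of linear ordinary differential equations about a singular point}, Funkcial. Ekvac. 4 (1962), 29--56.
\bibitem{SYCPS} N. A. Sinitsyn, E. A. Yuzbashyan, V. Y. Chernyak, A. Patra and C. Sun, \emph{Integrable time-dependent quantum Hamiltonians}, arXiv:1711.09945.
\bibitem{TL} V. Toledano Laredo, \emph{Quasi-Coxeter quasitriangular quasibialgebras and the Casimir connection}, arXiv:1601.04076.
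\bibitem{TLX} V. Toledano Laredo and X. Xu, \emph{Stokes phenomena, Poisson--Lie groups and quantum groups}, arXiv:2202.10298.
\bibitem{X1} X. Xu, \emph{Frobenius manifolds and quantum groups}, arXiv:1801.00123.
\bibitem{X2} X. Xu, \emph{Stokes phenomenon and reflection equations}, arXiv:2006.03393.
\bibitem{X3} X. Xu, \emph{Quantum Stokes matrices and quantum Riemann--Hilbert--Birkhoff maps}, arXiv:2606.31809.
\end{thebibliography}

\end{document}
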